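\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{mainthmm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\RR{\mathbb{R}}
\def\mcD{\mathcal{D}}
\def\sm{\setminus}
\DeclareMathOperator{\Span}{span}
\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{Primary: 52B11. Secondary: 52B05, 52B12.}
\keywords{Minkowski decomposition, indecomposable polytopes, deformation cones, extremal rays, Minkowski weights, connected sums.}

\title{The Dimensions of Indecomposable Faces of Indecomposable Polytopes}
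\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine in which dimensions a Minkowski indecomposable polytope can have only decomposable faces. For $d\geq4$, a set $S\subset\{2,\dots,d-1\}$ is the set of these dimensions for some indecomposable $d$-polytope if and only if $2\in S$ implies $3\in S$. This solves the admissible-set problem of Pineda-Villavicencio in every dimension. We also bound the number of vertices needed to realize $S$. When $2\in S$, our bound is optimal up to a factor quadratic in $d$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

A polytope $P$ is \textit{indecomposable} if each of its Minkowski summands is a translate of $\mu P$ for some $\mu\geq0$. Equivalently, $P$ spans an extremal ray in the cone of polytopes modulo translations, or its normal fan carries only one Minkowski weight of codimension one up to scaling. The classical criteria for this property, going back to \cite{Shephard} and developed in \cite{Kallay82} and \cite{McMullen87}, start from indecomposable pieces of $P$, such as triangles, and propagate a weight from one piece to the next. This leads one to ask how much the indecomposability of $P$ says about its faces.

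In dimension three it says a lot: an indecomposable $3$-polytope has at least four triangular facets \cite[Cor.~6.8]{Smilansky87}. To describe the situation for a $d$-polytope $P$, we follow \cite{PV} and put
\[
\mcD(P)\coloneqq\bigl\{k\in\{2,\dots,d-1\}\,\big|\,\text{every $k$-face of $P$ is decomposable}\bigr\}.
\]
A set $S$ is \textit{admissible in dimension $d$} if $S=\mcD(P)$ for some indecomposable $d$-polytope $P$. The simplex shows that the empty set is admissible. Beyond this, the following was known:
\begin{itemize}
    \item Smilansky \cite{Smilansky86} found, for every $d\geq4$, an indecomposable $d$-polytope all of whose facets are decomposable. His examples realize $S=\{d-1\}$. He conjectured that an indecomposable polytope of dimension at least three always has a triangular face.
    \item Pineda-Villavicencio \cite{PV} disproved this conjecture in every dimension $d\geq4$ by realizing $\{2,3\}$ and $\{2,\dots,d-1\}$. He also realized $\{3,\dots,d-1\}$. A cubical counterexample in dimension four is due to Folkerts, see \cite[Sec.~1.1]{PV}.
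\end{itemize}
Thus at most five admissible sets were known in any given dimension. They form the complete list for $d=4$, while for $d=5$ the set $\{3\}$ was left undecided in \cite[Cor.~1.9]{PV}. The general question is the \textit{admissible-set problem} \cite[Problem~1.7]{PV}:
\begin{center}
    \textit{Which subsets of $\{2,\dots,d-1\}$ are admissible in dimension $d$?}
\end{center}
Our first main result shows that the only restriction is the one coming from dimension three.

\begin{mainthm} \label{thm:main_intro}
For $d\geq4$ and $S\subset\{2,\dots,d-1\}$, the following are equivalent:
\begin{enumerate}
    \item $S$ is admissible in dimension $d$,
    \item if $2\in S$, then $3\in S$.
\end{enumerate}
\end{mainthm}

In particular, there are exactly $3\cdot2^{d-4}$ admissible sets in dimension $d$, and indecomposable faces can be demanded or forbidden independently in each of the dimensions $4,\dots,d-1$.

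A second problem from \cite[Problem~1.10]{PV} asks for the least number $n_d(S)$ of vertices of an indecomposable $d$-polytope $P$ with $\mcD(P)=S$. The constructions given there yield upper bounds of order $d\,2^d$ for $\{2,3\}$ and $\{2,\dots,d-1\}$, and the bound $2^d-d$ for $\{3,\dots,d-1\}$ when $d\geq5$. In Section~\ref{sec:vertices}, we obtain a bound for all admissible sets which depends only on $d$ and the smallest element of $S$.

\begin{mainthm} \label{thm:vertices_intro}
Let $d\geq4$, let $S\neq\emptyset$ be admissible in dimension $d$ and put $s=\min S$. Then
\[
n_d(S)\leq 6d^2\,s^{\,5+d/(s-1)}.
\]
\end{mainthm}

Together with a theorem of Blind and Blind \cite{BB}, this gives $n_d(S)=2^{d+O(\log d)}$ for every admissible set containing $2$. For $S=\{3,\dots,d-1\}$, it lowers the base of the known exponential bound from $2$ to $\sqrt3$. We do not know whether the base $s^{1/(s-1)}$ is optimal for $s\geq3$.

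Our construction uses one example from \cite{PV}, a $4$-polytope with $35$ vertices. We place copies of its graph in the boundary of a $d$-polytope in such a way that they do not span faces. The balancing conditions along these copies equate two edge weights without creating an indecomposable face. Connected sums then allow us to impose such equations wherever we need them.

\section{Preliminaries} \label{sec:preliminaries}

\subsection*{Deformations and their weights}
All polytopes are convex. We write $f_0(P)$ for the number of vertices of $P$, $\Delta_p$ for a $p$-simplex and $I=\Delta_1=[0,1]$.

A \textit{deformation} of a polytope $P\subset\RR^n$ is a map $\varphi$ from its vertices to $\RR^n$ such that
\[
\varphi(v)-\varphi(w)=\lambda_{vw}(v-w)\quad\text{with }\lambda_{vw}\in\RR
\]
for every edge $[v,w]$. We call $\lambda_{vw}$ the \textit{weight} of the edge. Along any cycle $v_0,v_1,\dots,v_l=v_0$ in the graph of $P$, the weights satisfy the \textit{balancing condition}
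\begin{align} \label{eq:balancing}
\sum_{i=1}^l\lambda_{v_{i-1}v_i}(v_i-v_{i-1})=0.
\end{align}
Up to normalization, they are the $1$-weights of \cite{McMullen96}, that is, the Minkowski weights of codimension one on the normal fan. A deformation of $P$ restricts to a deformation of each face. Since graphs of polytopes are connected, a linear form that is constant on a face $F$ is also constant on the image under $\varphi$ of the vertices of $F$. In particular, the choice of the ambient space plays no role.

We say that $\varphi$ is \textit{trivial} on a set $U$ of vertices if there are $a\in\RR^n$ and $\mu\in\RR$ with $\varphi(v)=a+\mu v$ for all $v\in U$. If $U$ is the vertex set of a face, this means that all edges of the face have the same weight. Two distinct vertices determine $a$ and $\mu$. Hence, if $\varphi$ is trivial on two sets that share at least two vertices, it is trivial on their union. We use the following standard criterion, see \cite{Kallay82} or \cite[Sec.~2.1]{PV}.

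\begin{proposition} \label{prop:criterion}
A polytope is indecomposable if and only if all of its deformations are trivial.
\end{proposition}

\begin{example} \label{exp:products}
By \eqref{eq:balancing}, the edges of a triangle have equal weights, and so do opposite edges of a parallelogram. In a product $X\times Y$, the weight of an edge $e\times\{y\}$ is therefore independent of the vertex $y$, and likewise with the factors exchanged. Consequently, a deformation of a product of $m$ simplices of positive dimension has weights $\lambda_1,\dots,\lambda_m$, one for each factor, and it is trivial precisely if these agree.

A product of two polytopes of positive dimension is decomposable. Thus every indecomposable face of $X\times Y$ is a translate of a face of $X$ or of $Y$.
\end{example}

\subsection*{Projective transformations and connected sums}
For $v\in\RR^n$, put $\hat v=(v,1)\in\RR^{n+1}$, and let $\hat P$ be the cone generated by all $\hat v$ with $v\in P$. A \textit{projective equivalence} $P\to Q$ is the map induced by a linear isomorphism $\Span\hat P\to\Span\hat Q$ that sends $\hat P$ onto $\hat Q$. Indecomposability is a projective invariant by \cite{Kallay84}. We need this in the following more precise form.

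\begin{lemma} \label{lem:projective}
A projective equivalence $P\to Q$ between full-dimensional polytopes induces a bijection between their deformations, which preserves triviality on any given set of vertices. In particular, corresponding faces of $P$ and $Q$ are either both decomposable or both indecomposable.
\begin{proof}
Let $P\subset\RR^n$ and $W=\RR^{n+1}$. For each vertex $v$, identify $\RR^n$ with $W/\RR\hat v$ via $x\mapsto(x,0)$. A deformation is then a family of elements $\varphi(v)\in W/\RR\hat v$ such that $\varphi(v)$ and $\varphi(w)$ have the same image in $W/\Span(\hat v,\hat w)$ for every edge $[v,w]$. The vector $(a,-\mu)\in W$ is congruent to $(a+\mu v,0)$ modulo $\hat v$. So $\varphi$ is trivial on $U$ if and only if one vector of $W$ represents $\varphi(v)$ for all $v\in U$. Both descriptions involve only $W$ and the lines $\RR\hat v$. The last claim follows by applying the first one to the faces and using Proposition~\ref{prop:criterion}.
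\end{proof}
\end{lemma}

Connected sums of polytopes are a standard tool, see \cite[Ch.~3]{RG}. We include the short proof, because it will matter that one of the two summands stays in place.

\begin{lemma} \label{lem:gluing}
Let $P,Q\subset\RR^d$ be $d$-polytopes with $d\geq3$, and let $\tau:G\to F$ be a projective equivalence from a facet of $Q$ to a facet of $P$. Then $\tau$ extends to a projective equivalence $Q\to Q'$ such that $P\#Q\coloneqq P\cup Q'$ is a polytope whose proper faces are exactly the proper faces of $P$ and $Q'$ other than $F$.
\begin{proof}
Let $t$ be a linear form on $\RR^{d+1}$ that vanishes on $\hat F$ and is negative on $\hat P\sm\hat F$. Extending $\tau$ linearly, we may assume that $\hat G=\hat F$ and that $t\geq0$ on $\hat Q$. Choose $g$ in the relative interior of $\hat F$ and consider the shear $T_N(u)=u+Nt(u)g$, which fixes $\hat F$ pointwise.

Let $\alpha\geq0$ and $\beta\geq0$ be inequalities defining facets other than $\hat F$ of $\hat P$ and $\hat Q$, respectively. Then $\alpha(g)>0$ and $\beta(g)>0$. If $u$ spans an extremal ray of $\hat Q$ outside $\hat F$, and $u'$ one of $\hat P$ outside $\hat F$, then
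\[
\alpha(T_Nu)=\alpha(u)+Nt(u)\alpha(g)\quad\text{and}\quad\beta(T_N^{-1}u')=\beta(u')-Nt(u')\beta(g)
\]
are positive for large $N$. So is the last coordinate of $T_Nu$. For such $N$, the cone $T_N\hat Q$ is the cone over a polytope $Q'$ with $P\cap Q'=F$. Moreover, apart from the inequality of $F$, each facet inequality of one of the two polytopes holds strictly on the other one outside $F$.

These inequalities together therefore define $P\cup Q'$, and each of them still defines its original facet. The proper faces of $P\cup Q'$ are the intersections of these facets. Every facet of $F$ is the intersection of a remaining facet of $P$ with a remaining facet of $Q'$, so we obtain exactly the faces in the claim.
\end{proof}
\end{lemma}

We say that $P\#Q$ arises by \textit{gluing $Q$ onto $P$}. Its graph is the union of the graphs of $P$ and $Q'$. Hence a deformation of $P\#Q$ restricts to a deformation of $P$ and, by Lemma~\ref{lem:projective}, induces one of $Q$. Whether it is trivial on a face of $F$, including $F$ itself, can be tested in either summand. We will use this without further mention.

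\section{Statement and proof of the main result} \label{sec:main}

\subsection*{A polytope without triangles}
The following polytope is $\mathsf R_4$ from \cite[Sec.~3]{PV}:
\[
R\coloneqq\bigl\{x\in\RR_{\geq0}^5\,\big|\,x_1+\dots+x_5=3\text{ and }x_i+x_j\leq2\text{ for all }i\neq j\bigr\}.
\]
The next statement is contained in \cite[Prop.~3.1, Thm.~3.2]{PV} and their proofs. We recall the argument for completeness.

\begin{proposition} \label{prop:seed}
The polytope $R$ is an indecomposable $4$-polytope with $35$ vertices, and it has a facet affinely equivalent to $I^3$. All of its faces of dimension two and three are decomposable.
\begin{proof}
All inequalities are strict at $(\frac35,\dots,\frac35)$, so $\dim R=4$. On the face $x_5=0$, the six inequalities $x_i+x_j\leq2$ with $i,j\leq4$ say that the affine coordinates $x_1+x_2$, $x_1+x_3$, $x_1+x_4$ lie in $[1,2]$. For $i\leq 4$ they imply
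\[
2x_i+3=\sum_{j\leq4,\ j\neq i}(x_i+x_j)\in[3,6],
\]
so the other inequalities are redundant. Thus each face $x_h=0$ is an affine cube.

A $2$-face that lies in none of these cubes is cut out by two equations $x_i+x_j=2$. The two index pairs must meet, so we may assume $x_1+x_2=x_1+x_3=2$. With $t=x_2=x_3$, the face is given by $t+x_4+x_5=1$ and $0\leq x_4,x_5\leq t$. Hence all $2$-faces are quadrilaterals, and they are decomposable. The $3$-faces are decomposable by \cite[Cor.~6.8]{Smilansky87}. From the $2$-faces, one reads off that the vertices are the $10+20+5$ permutations of $(1,1,1,0,0)$, $\frac12(3,1,1,1,0)$ and $\frac13(5,1,1,1,1)$.

Let $\varphi$ be a deformation of $R$. Its coordinate sum is constant, and its $h$-th coordinate $\varphi_h$ is constant on the facet $x_h=0$. After subtracting a trivial deformation, these six constants are zero. Let $z_{ij}$ be the value of $\varphi_i+\varphi_j$ on the face $x_i+x_j=2$. Evaluating at the vertices with three entries equal to one gives $z_{ij}+z_{jk}+z_{ik}=0$ for all triples. Adding the equations for $123$ and $124$ and subtracting those for $134$ and $234$ yields $z_{12}=z_{34}$. By symmetry, $z$ agrees on any two disjoint pairs. As the Petersen graph is connected, $z$ is constant and thus zero. Now $\varphi(v)$ is annihilated by the linear parts of all constraints that are tight at the vertex $v$, whence $\varphi=0$.
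\end{proof}
\end{proposition}

\subsection*{Proof of the main result}

\begin{mainthmm} \label{thm:main}
For $d\geq4$ and $S\subset\{2,\dots,d-1\}$, the following are equivalent:
\begin{enumerate}
    \item $S$ is admissible in dimension $d$, \label{eq:main_1}
    \item if $2\in S$, then $3\in S$. \label{eq:main_2}
\end{enumerate}
\end{mainthmm}

That \eqref{eq:main_1} implies \eqref{eq:main_2} was observed in \cite{PV}: an indecomposable $3$-face contains a triangle by \cite[Cor.~6.8]{Smilansky87}. For the converse, we fix an integer $r\geq1$ and introduce some terminology.

\begin{definition}
\begin{enumerate}
    \item An \textit{$r$-product} of \textit{length} $m$ and \textit{type} $(p_1,\dots,p_m)$ is a polytope $\Delta_{p_1}\times\dots\times\Delta_{p_m}$ with $1\leq p_i\leq r$ for all $i$. A point is an $r$-product of length zero.
    \item A polytope is \textit{$r$-tame} if each of its indecomposable proper faces has dimension at most $r$.
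    \item A facet $F$ \textit{controls} $P$ if every deformation of $P$ that is trivial on $F$ is trivial.
    \item Suppose that a facet $F$ of $P$ is identified with an $r$-product by a projective equivalence. A deformation of $P$ \textit{ties} the factors $i\neq j$ of $F$ if it is trivial on all $2$-faces of $F$ that correspond to the product of an edge of the $i$-th factor, an edge of the $j$-th factor and vertices of the other factors.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:projective}, the last three notions are projectively invariant. By Example~\ref{exp:products}, all $r$-products are $r$-tame, and by Lemma~\ref{lem:gluing} a connected sum of $r$-tame polytopes is $r$-tame. If $F$ is an actual product of simplices, tying $i$ and $j$ simply means $\lambda_i=\lambda_j$.

The proof now has two parts:
\begin{enumerate}[label=(\Roman*)]
    \item Construct $r$-tame polytopes that force two factors of a facet to be tied. This facet should control them, so that gluing them on creates no new freedom.
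    \item Use them to build indecomposable $r$-tame polytopes in every dimension $k\geq4$, and combine those of the required dimensions into one $d$-polytope.
\end{enumerate}

\subsection*{Part I}
The product $R\times X$ would force many weights to agree, but it has the indecomposable $4$-face $R$. The next construction retains the copies of the graph of $R$ while losing the faces they span. It is a deformed product in the spirit of \cite{AZ}, taken over a Schlegel diagram of $R$. When $X$ is a segment, it is a lifted prism as in \cite{SZ}.

\begin{proposition} \label{prop:L}
Let $X$ be a polytope of positive dimension. There is a polytope $L(X)$ of dimension $\dim X+3$ with $35f_0(X)$ vertices and the following properties:
\begin{enumerate}
    \item For each square facet $\sigma$ of $I^3$, the product $\sigma\times X$ is a facet that controls $L(X)$. \label{eq:L_1}
    \item Every deformation of $L(X)$ is trivial on $\sigma\times\{y\}$ for each such $\sigma$ and each vertex $y$ of $X$. \label{eq:L_2}
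    \item Every indecomposable proper face of $L(X)$ of dimension at least two is homothetic to a face of $X$. \label{eq:L_3}
\end{enumerate}
\begin{proof}
Glue $R$ onto the top facet of $I^3\times[0,1]$, and let $R'$ be the resulting projective copy of $R$. We call $I^3\times\{1\}$ its base. By the proof of Lemma~\ref{lem:gluing}, every point $(x,t)\in R'$ with $t>1$ has $x$ in the interior of $I^3$. The inequality of any facet other than the base is tight at some such point and strict at the point $(x,1)$ below it, so it bounds $t$ from above. Therefore
\[
R'=\{(x,t)\mid x\in I^3,\ 1\leq t\leq f(x)\}
\]
for a concave piecewise affine function $f$ that equals $1$ on the boundary of $I^3$.

The faces of $R'$ that are exposed by a linear form $\alpha(x)+ht$ with $h>0$ are precisely its proper faces other than the base. Indeed, a proper face not contained in the base is an intersection of upper facets. For a proper face of the base, one takes $\alpha$ exposing it in $I^3$ and $h$ small. All of these faces lie in the graph of $f$. We call their projections to $I^3$ \textit{cells}.

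Assume that $X$ is full-dimensional with the origin in its interior, and put
\[
L(X)\coloneqq\{(x,y)\mid x\in I^3,\ y\in f(x)X\}.
\]
If $X=\{y\mid b_j(y)\leq1\text{ for all }j\}$, then $L(X)$ is given by $x\in I^3$ and $b_j(y)\leq f(x)$. Since $f$ is a minimum of affine functions, $L(X)$ is a polytope of dimension $\dim X+3$.

Consider the face exposed by a non-zero linear form $\alpha(x)+\beta(y)$. If $\beta=0$, it is $C\times X$ for a proper face $C$ of $I^3$. Otherwise, $\beta$ attains its maximum $h>0$ on a proper face $Y$ of $X$, and $\alpha(x)+hf(x)$ attains its maximum on a cell $C$. We conclude that the proper faces of $L(X)$ are the sets
\[
[C,Y]\coloneqq\{(x,f(x)y)\mid x\in C,\ y\in Y\},
\]
where either $C$ is a cell and $Y$ is a proper face of $X$, or $C$ is a proper face of $I^3$ and $Y=X$. We have $\dim[C,Y]=\dim C+\dim Y$. In particular, there are $35f_0(X)$ vertices, and $[\sigma,X]=\sigma\times X$ is a facet.

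For a vertex $y$ of $X$, the linear map $\iota_y:(x,t)\mapsto(x,ty)$ is injective, because $y\neq0$. It sends the vertices and edges of $R'$ to vertices and edges of $L(X)$. A deformation $\varphi$ of $L(X)$ thus restricts to a deformation of the polytope $\iota_y(R')$, which is trivial by Proposition~\ref{prop:seed} and Lemma~\ref{lem:projective}. Since $\iota_y(R')$ has the face $\sigma\times\{y\}$, this proves \eqref{eq:L_2}. Every vertex of $L(X)$ is a vertex of some $\iota_y(R')$, and each $\iota_y(R')$ shares four vertices with $\sigma\times X$. Hence $\varphi$ is trivial once it is trivial on $\sigma\times X$, which proves \eqref{eq:L_1}.

Finally, consider the map that sends the vertex $(x,f(x)y)$ to $(0,y)$. This is a deformation of $L(X)$. It has weight $0$ on the edges $[C,\{y\}]$ and weight $1/f(x)>0$ on the edges $[\{x\},Y]$. Therefore $[C,Y]$ is decomposable whenever both $C$ and $Y$ have positive dimension. A face $[C,\{y\}]$ is an affine copy of a proper face of $R'$, so it is decomposable if its dimension is at least two. The remaining faces are the $[\{x\},Y]=\{x\}\times f(x)Y$, and \eqref{eq:L_3} follows.
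\end{proof}
\end{proposition}

If $X$ is an $r$-product, then $L(X)$ is $r$-tame, and all of its deformations tie the first two factors of the facet $I\times I\times X$. To tie a factor of higher dimension, we first shrink it to a segment while another factor grows.

\begin{lemma} \label{lem:transfer}
Let $F$ and $F'$ be $r$-products of the same length $m$ and the same dimension $d-1\geq3$, with types $p\neq p'$. There is an $r$-tame $d$-polytope $A$ with two distinct facets, projectively identified with $F$ and $F'$, such that
\begin{enumerate}
    \item each of these two facets controls $A$,
    \item a deformation of $A$ ties the factors $i$ and $j$ of $F$ if and only if it ties the factors $i$ and $j$ of $F'$.
\end{enumerate}
One can take $A$ to be a connected sum of $\frac12\sum_i|p_i-p_i'|$ many $r$-products of length $m$.
\begin{proof}
Suppose first that $p'$ arises from $p$ by decreasing one entry by one and increasing another by one. Let $A$ be the $r$-product of type $(\max(p_i,p_i'))_i$. It has distinct facets $F$ and $F'$, and both contain an edge of each of the $m$ factors. Both claims now follow from Example~\ref{exp:products}.

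In general, pass from $p$ to $p'$ by $\frac12\sum_i|p_i-p_i'|$ such steps, each moving two entries towards their final values. All intermediate types have entries between $1$ and $r$. Glue the corresponding products together in a chain, respecting the numbering of the factors. Both properties propagate along the chain.
\end{proof}
\end{lemma}

\begin{corollary} \label{cor:brace}
Let $F$ be an $r$-product of dimension $d-1\geq3$ whose type is of the form $(1,1,\dots)$ or $(p,1,1,\dots)$. There is an $r$-tame $d$-polytope $B$ with a facet projectively identified with $F$, such that this facet controls $B$ and every deformation of $B$ ties its first two factors.
\begin{proof}
If $F=I\times I\times X$, then $\dim X\geq1$ and we take $B=L(X)$. Otherwise $F$ has type $(p,1,1,p_4,\dots,p_m)$ with $p\geq2$. Let $F'=I\times I\times X$ be of type $(1,1,p,p_4,\dots,p_m)$, take $A$ from Lemma~\ref{lem:transfer}, and glue $L(X)$ onto $A$ along $F'$. Every deformation of the resulting polytope $B$ ties the first two factors of $F'$, and hence those of $F$. If it is trivial on $F$, then it is trivial on $A$, in particular on $F'$, and therefore on $L(X)$.
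\end{proof}
\end{corollary}

\subsection*{Part II}
We can now make a prism indecomposable without changing its two bases.

\begin{proposition} \label{prop:cap}
Let $F$ be an $r$-product of dimension $k-1\geq3$ whose first factor is a segment. There is an indecomposable $r$-tame $k$-polytope $C(F)$ that has $F\times\{0\}$ and $F\times\{1\}$ among its facets.
\begin{proof}
Write $F=X_1\times\dots\times X_m$ with $X_1=I$. Note that $m\geq2$. For each $i$, choose a facet $G_i$ of $F$ as follows:
\begin{itemize}
    \item if $\dim X_i\geq2$, replace $X_i$ by one of its facets;
    \item if $\dim X_i=1$, replace $X_{i+1}$ by one of its facets, with indices taken modulo $m$.
\end{itemize}
Each factor is used at most twice and has at least two facets, so the $G_i$ can be chosen pairwise distinct.

The facet $G_i\times I$ of the prism $F\times I$ is an $r$-product of dimension $k-1$. List first its factor coming from $X_i$, which has positive dimension, and second the vertical segment $I$. If the first of these has dimension at least two, then $i\neq1$ and the segment $X_1$ is a further factor, which we list third. Hence Corollary~\ref{cor:brace} provides a polytope $B_i$ for $G_i\times I$. Let $C(F)$ arise by gluing $B_1,\dots,B_m$ onto these facets of $F\times I$. It is $r$-tame. By Lemma~\ref{lem:gluing} the prism stays in place, so its two bases remain facets.

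Let $\varphi$ be a deformation of $C(F)$. Its restriction to $F\times I$ has a weight $\lambda_i$ for each $X_i$ and a weight $\mu$ for the vertical segment. The summand $B_i$ forces $\lambda_i=\mu$. Thus $\varphi$ is trivial on $F\times I$. As $G_i\times I$ controls $B_i$, it is trivial on all of $C(F)$, and we conclude by Proposition~\ref{prop:criterion}.
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ satisfy \eqref{eq:main_2}. The simplex realizes $S=\emptyset$, so assume that $S$ is non-empty. Put
\[
s=\min S,\qquad r=s-1,\qquad K=\{k\mid s<k\leq d\text{ and }k\notin S\}.
\]
Then $d\in K$, and
\begin{align} \label{eq:complement}
\{2,\dots,d-1\}\sm S=\{2,\dots,r\}\cup(K\sm\{d\}).
\end{align}
Every $k\in K$ satisfies $k\geq r+2$. Moreover $k\geq4$, since $3\in K$ would mean that $2\in S$ and $3\notin S$.

Set $n=d-2-r\geq0$ and
\begin{align} \label{eq:length}
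m=2+\min\bigl(n,\lceil n/r\rceil+1\bigr).
\end{align}
We claim that for each $k\in K$ there are $r$-products $Z_k$ and $Y_k$, of dimensions $k-2-r$ and $d-k$, whose lengths add up to $m-2$. Indeed, an $r$-product of dimension $j$ can have any length from $\lceil j/r\rceil$ to $j$. The two dimensions add up to $n$, so the possible total lengths form an interval whose upper end is $n$ and whose lower end is at most $\lceil n/r\rceil+1$. This interval contains $m-2$. We define
\[
F_k\coloneqq I\times\Delta_r\times Z_k\qquad\text{and}\qquad W_k\coloneqq C(F_k)\times Y_k.
\]
Here $\dim F_k=k-1\geq3$, so Proposition~\ref{prop:cap} applies. The $d$-polytope $W_k$ has the two facets $F_k\times\{0\}\times Y_k$ and $F_k\times\{1\}\times Y_k$, which we call its \textit{ends}. They are $r$-products of length $m$.

Each end controls $W_k$. To see this, consider a deformation of $W_k$. Since $C(F_k)$ is indecomposable, Example~\ref{exp:products} shows that all edges $e\times\{y\}$ have the same weight, and that the weight of an edge $\{v\}\times e'$ is independent of $v$. So every weight that occurs in $W_k$ already occurs in each end.

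Now arrange the $W_k$ with $k\in K$ in a chain beginning with $W_d$, and join consecutive members at their ends, using each end at most once. If the two ends have the same type, we glue them directly. Otherwise we insert the polytope from Lemma~\ref{lem:transfer} between them. Let $P$ be the resulting $d$-polytope.

Every deformation of $P$ is trivial on $W_d=C(F_d)$. Each later summand is controlled by the facet along which it is attached to its predecessor, so the deformation is trivial on the whole chain. Hence $P$ is indecomposable.

It remains to compute $\mcD(P)$. By Lemma~\ref{lem:gluing}, the proper faces of $P$ are projective copies of the proper faces of the summands, with the exception of the facets used for gluing. The inserted polytopes are $r$-tame. By Example~\ref{exp:products}, an indecomposable proper face of $W_k$ either has dimension at most $r$, or $k<d$ and it is a copy of $C(F_k)$. By \eqref{eq:complement}, we obtain $S\subset\mcD(P)$.

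Conversely, for $k\in K\sm\{d\}$ and a vertex $y$ of $Y_k$, the indecomposable $k$-face $C(F_k)\times\{y\}$ of $W_k$ is not an end, so it survives in $P$. The simplex $\Delta_r$ is a proper face of an end of $W_d$, so it survives as well. Its faces are indecomposable and cover the dimensions $2,\dots,r$. In view of \eqref{eq:complement}, this shows $\mcD(P)=S$.
\end{proof}

\begin{example}
Consider the first case left open in \cite{PV}, namely $d=5$ and $S=\{3\}$. Here $r=2$ and $K=\{4,5\}$. The $4$-polytope $C(I\times\Delta_2)$ arises from $I\times\Delta_2\times I$ by gluing copies of $L(I)$ onto two of its three cube facets. It is indecomposable and has triangles, but all of its facets are decomposable. Our construction yields
\[
P=C(I\times\Delta_2\times I)\;\#\;\bigl(C(I\times\Delta_2)\times I\bigr),
\]
glued along a facet $I\times\Delta_2\times I$. This indecomposable $5$-polytope has indecomposable faces of dimensions two and four, and none of dimension three.
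\end{example}

\section{Bounds on the number of vertices} \label{sec:vertices}

The facets along which we glued consist of roughly $d/r$ simplices, each with at most $r+1$ vertices. Keeping track of this gives our second main result.

\begin{mainthmm} \label{thm:vertices}
Let $d\geq4$, let $S\neq\emptyset$ be admissible in dimension $d$ and put $s=\min S$. Then
\[
n_d(S)\leq 6d^2\,s^{\,5+d/(s-1)}.
\]
\end{mainthmm}

\begin{proof}
We follow the construction with $r=s-1$. An $r$-product of length $l$ has at most $s^l$ vertices, and $f_0(P\#Q)\leq f_0(P)+f_0(Q)$.

Let the product $F$ in Corollary~\ref{cor:brace} have length $l$. The polytope $B$ consists of at most $s-2$ products of length $l$ and one polytope $L(X)$, where $X$ has length $l-2$. As $s\geq2$, we find
\[
f_0(B)\leq(s-2)s^l+35s^{l-2}\leq(s+7)s^l\leq5s^{l+1}.
\]
Next, let the product $F$ in Proposition~\ref{prop:cap} have length $l\leq k-1$. The facets $G_i\times I$ have length at most $l+1$, so
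\[
f_0(C(F))\leq2s^l+5l\,s^{l+2}\leq5k\,s^{l+2}.
\]
In the proof of Theorem~\ref{thm:main}, the lengths of $F_k$ and $Y_k$ add up to $m$, and hence $f_0(W_k)\leq5d\,s^{m+2}$. Each inserted polytope from Lemma~\ref{lem:transfer} has at most $d\,s^m$ vertices. There are at most $d$ summands of either kind, so
\[
f_0(P)\leq 5d^2s^{m+2}+d^2s^m\leq6d^2s^{m+2}.
\]
Finally, \eqref{eq:length} gives $m\leq2+\lceil(d-2)/r\rceil\leq3+d/(s-1)$.
\end{proof}

\begin{corollary} \label{cor:vertices}
Let $d\geq4$ and let $S\neq\emptyset$ be admissible in dimension $d$.
\begin{enumerate}
    \item If $2\in S$, then $2^d\leq n_d(S)\leq192\,d^2\,2^d$.
    \item If $2\notin S$, then $n_d(S)\leq6d^7\,3^{d/2}$.
    \item If $\min S\geq\varepsilon d$ for some $\varepsilon>0$, then $n_d(S)\leq6d^{\,7+2/\varepsilon}$.
\end{enumerate}
\begin{proof}
A $d$-polytope without triangular $2$-faces has at least $2^d$ vertices by \cite{BB}. The upper bounds follow from Theorem~\ref{thm:vertices}, using $s\leq d$, $s^{1/(s-1)}\leq\sqrt3$ for $s\geq3$, and $s-1\geq s/2$.
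\end{proof}
\end{corollary}

\section{Future directions}

The exponential term in Theorem~\ref{thm:vertices} is the number of vertices of a $d$-dimensional product of $(s-1)$-simplices, when $s-1$ divides $d$. Such a product is a basic example of a polytope all of whose $s$-faces are decomposable, and for $s=2$ it has the fewest vertices among them by \cite{BB}. A corresponding lower bound for $s\geq3$ would determine every $n_d(S)$ up to a polynomial factor.

\begin{question}
Is there a constant $c$ such that, for all $2\leq s<d$, every $d$-polytope whose $s$-faces are all decomposable has at least $d^{-c}s^{d/(s-1)}$ vertices?
\end{question}

Our argument relies on the geometry of the summands, in particular on their parallelograms. It therefore does not decide what happens for other realizations of the same face lattice.

\begin{question}
Given an admissible set $S$, is there a combinatorial type of $d$-polytope all of whose realizations $P$ are indecomposable and satisfy $\mcD(P)=S$?
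\end{question}

\end{document}
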